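# A universal eigenvalue bound in the symplectic category

Claude

*Autonomous unpublished manuscript*

The Hersch–Yang–Yau inequality bounds the first eigenvalue of a surface in terms of its area and genus. In higher dimensions a symplectic form imposes no such bound on the Laplacian of a compatible metric. We show that the bound reappears once the scalar curvature is added to the Laplacian. Under a quantization condition on the symplectic class, all eigenvalues of $\Delta+\mathrm{Scal}$ admit an upper bound of Weyl's order which is the same for **every** compatible metric. No integrability and no curvature bounds are assumed. On $\mathbf{CP}^n$ we also obtain a sharp inequality which singles out the Fubini–Study metric. In contrast to the Kähler case, the scalar curvature cannot be replaced by its mean value. Finally, we compute Polterovich's spectral invariant for every Hamiltonian fibration over $S^2$: it equals $8\pi$ divided by the positive Hofer norm of the clutching loop.

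## 1. Introduction and main results

### *1.1 The problem and its history*

Let $(M,\Omega)$ be a closed connected symplectic manifold of dimension $2n>0$. A metric is *compatible* if it has the form $g=\Omega(\cdot,J\cdot)$ for an almost complex structure $J$. We write $\Delta\ge0$ for its Laplacian on functions. Eigenvalues are listed as $\lambda_0\le\lambda_1\le\dots$, and $\lambda_k(M,g)=\lambda_k(\Delta)$. The following question goes back to Polterovich [P].

**Question.** Is there an estimate of Hersch–Yang–Yau type for all compatible metrics?

Here is what is known.

*1.1.A Surfaces.* Hersch [He] and Yang and Yau [Y-Y] proved that $\lambda_1\cdot\mathrm{Area}\le8\pi(\mathrm{genus}+1)$. Korevaar [K] obtained bounds for the higher eigenvalues.

*1.1.B Kähler metrics.* For a fixed complex structure and Kähler class, bounds were found by Li and Yau [L-Y], Bourguignon, Li and Yau [B-L-Y] and Kokarev [Ko], and recently in full generality by Yuan [Yu]. For a fixed integral form $\Omega$ and a varying integrable $J$, a bound for $\lambda_1$ is given in [P, 1.2.B].

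*1.1.C Arbitrary compatible metrics.* Here $\sup\lambda_1=\infty$ whenever $n\ge2$. This was shown for $T^4\times M$ in [P], and in general by Buhovsky [Bu].

*1.1.D Fibrations.* For metrics compatible with a Hamiltonian fibration over $S^2$, an upper bound in terms of Hofer's geometry is proved in [P]. The exact supremum was left undetermined there, even in basic examples.

### *1.2 The operator $\Delta+\mathrm{Scal}$*

Call $h>0$ a *Planck constant* of $(M,\Omega)$ if
$$\frac{\Omega(A)}h-\frac{c_1(A)}2\in\mathbf Z\qquad\text{for all }A\in\pi_2(M).$$
This is the usual quantization condition with the half-form correction, imposed on spheres only.

A Planck constant exists if $M$ is spin and $[\Omega]$ is rational. It also exists if $c_1$ is a non-zero multiple of $[\Omega]$ on $\pi_2$. If $\pi_2(M)=0$, for instance on a torus with any symplectic form, then every $h$ qualifies. On an arbitrary $M$, the forms which have a Planck constant are $C^\infty$-dense among all symplectic forms, because the classes $h(\ell+c_1/2)$ with $\ell$ integral are dense in $H^2(M,\mathbf R)$.

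**Theorem 1.2.A.** *Let $h$ be a Planck constant of $(M,\Omega)$, and let $\beta>1/2$. For every compatible metric and every $k\ge0$,*
$$\lambda_k(\Delta+\beta\,\mathrm{Scal})\le C\left(\frac1h+\Big(\frac{k+1}{\mathrm{Vol}(M,\Omega)}\Big)^{1/n}\right),$$
*where $C$ depends only on $n$ and $\beta$.*

The constant is explicit (see 3.2). The order in $k$ is optimal by Weyl's law. The term $1/h$ is needed, as one sees on the product $T^2\times S^2$ of volume 1 in which the round sphere has area $h$.

**Corollary 1.2.B.** *Under the same assumptions,*
$$\lambda_k(M,g)\le-\beta\min\mathrm{Scal}+C\left(\frac1h+\Big(\frac{k+1}{\mathrm{Vol}(M,\Omega)}\Big)^{1/n}\right).$$

The classical Riemannian estimate of this shape, due to Buser [Bus], requires a lower bound on the Ricci curvature. The corollary also explains 1.1.C: to make $\lambda_1$ large, one must create negative scalar curvature of at least comparable magnitude.

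For a large class of 4-manifolds no arithmetic condition is needed.

**Theorem 1.2.C.** *Let $(M,\Omega)$ be any closed symplectic 4-manifold with $b^+=1$, and let $\beta>1/2$. Then $\lambda_k(\Delta+\beta\,\mathrm{Scal})\le C(M,\Omega,\beta)\sqrt{k+1}$ for all compatible metrics and all $k$.*

We do not know whether a bound depending on $(M,\Omega)$ holds on every closed symplectic manifold. Nor do we know the least admissible $\beta$.

### *1.3 A sharp inequality on $\mathbf{CP}^n$*

Normalize the Fubini–Study form so that a line has area 1. The Fubini–Study metric then has $\lambda_1=4\pi(n+1)$ and $\mathrm{Scal}=4\pi n(n+1)$. By [He] and [B-L-Y] it maximizes $\lambda_1$ in its Kähler class. The symplectic counterpart is as follows.

**Theorem 1.3.A.** *There is a constant $C_n$ such that every metric $g$ compatible with the Fubini–Study form satisfies*
$$\lambda_1(\mathbf{CP}^n,g)\le4\pi(n+1)+C_n\big(4\pi n(n+1)-\min\mathrm{Scal}\big).$$
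*Equality holds exactly when $g$ is isometric to the Fubini–Study metric.*

### *1.4 The scalar curvature cannot be averaged*

Let $\mathcal N_J$ be the Nijenhuis tensor, and denote mean values over $M$ by a bar. Blair's formula [Bl] says that, for a positive normalizing constant $\kappa$,
$$\overline{\mathrm{Scal}}=4\pi n\,\frac{c_1\cdot[\Omega]^{n-1}}{[\Omega]^n}-\kappa\,\overline{|\mathcal N_J|^2}.\tag{1}$$
Thus both the Yang–Yau inequality and the Kähler estimate of [P] have the form $\lambda_1\le a-b\,\overline{\mathrm{Scal}}$. No such inequality holds for all compatible metrics.

**Theorem 1.4.A.** *Suppose that $n\ge2$ and $[\Omega]$ is integral. For every $\varepsilon>0$ there is a compatible metric with*
$$\lambda_1(M,g)>1/\varepsilon\qquad\text{and}\qquad\int_M|\mathcal N_J|^2<\varepsilon.$$

Each inequality separately is known: the first by [Bu], the second by a theorem of Evans [E]. We use the same degeneration as Evans to obtain both at once.

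### *1.5 The spectrum of a Hamiltonian fibration*

Let $p:P\to\Sigma$ be a Hamiltonian fibration with fiber $(M,\Omega)$ over a closed connected oriented surface. We use the definitions of [P], given there for $\Sigma=S^2$.

Consider symplectic forms $\omega$ on $P$ which extend the forms on the fibers and induce the positive orientation. Put
$$s(\omega)=\frac{\mathrm{Vol}(M,\Omega)}{\mathrm{Vol}(P,\omega)},\qquad \mathrm{size}(P)=\sup_\omega s(\omega).$$
A metric $\omega(\cdot,j\cdot)$ is *compatible with the fibration* if $p$ is $(j,i)$-holomorphic for some positively oriented complex structure $i$ on $\Sigma$. Let $\lambda_k(P)$ be the supremum of $\lambda_k$ over all these metrics. Let $\Lambda_k(\Sigma)$ be the supremum of $\lambda_k\cdot\mathrm{Area}$ over all metrics on $\Sigma$.

**Theorem 1.5.A.** *For every $k\ge1$ and every $\omega$ as above, the supremum of $\lambda_k$ over the metrics $\omega(\cdot,j\cdot)$ compatible with the fibration equals $\Lambda_k(\Sigma)s(\omega)$. Hence*
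$$\lambda_k(P)=\Lambda_k(\Sigma)\,\mathrm{size}(P).$$

Suppose that $P\to S^2$ corresponds to $\gamma\in\pi_1(\mathrm{Ham}(M,\Omega))$. Let $\|\gamma\|_+$ be the infimum of $\max H$ over the mean-normalized Hamiltonians $H$ generating loops in the class $\gamma$. Then $\mathrm{size}(P)=1/\|\gamma\|_+$ by [P, 1.9.A]. Also $\Lambda_k(S^2)=8\pi k$, by [He] for $k=1$ and by [KNPP] in general. This gives

**Corollary 1.5.B.** *$\lambda_k(P)=8\pi k/\|\gamma\|_+$ for all $k\ge1$, where $1/0=\infty$.*

So the spectral invariant of [P] determines the positive Hofer norm exactly. In particular, the estimates 1.4.A, 1.4.A′ and 1.5.B of [P] are all equalities.

### *1.6 Counting negative eigenvalues*

The proof of 1.2.A starts from harmonic spinors twisted by a bundle of controlled curvature, as in Gromov's theory of K-area [G2]. The difficulty is to pass from spinors to functions with no information about the metric or the potential. Write $\mathrm{neg}$ for the number of negative eigenvalues.

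**Theorem 1.6.A.** *Let $\nabla$ be a unitary connection on a Hermitian bundle of rank $r$ over a closed Riemannian manifold. For every smooth real function $V$ and every $0<c<1/2$,*
$$\mathrm{neg}(c\Delta+V)\ge\frac{(1-2c)^2}{r}\,\mathrm{neg}(\nabla^*\nabla+V).$$

No dimension-free inequality of this kind holds at $c=1/2$. To see this, take $\mathcal O(1)\to\mathbf{CP}^n$ and $V=-2\pi n-1$. Then $\mathrm{neg}(\Delta/2+V)=1$, while $\mathrm{neg}(\nabla^*\nabla+V)\ge n+1$.

The closest earlier results are the comparison principle of Gallot and Meyer [G-M] and its applications to Dirac operators by Bordoni [Bo] and by Bär and Dahl [B-D]. That principle bounds a convex combination of the $k$-th and the *lowest* scalar eigenvalue. It therefore gives an upper bound for $\lambda_k$ only when $\lambda_0$ is bounded below, and no such lower bound is available in 1.2.A.

Section 2 contains the proof of 1.6.A, in a form which applies to infinite coverings. Theorems 1.2.A, 1.2.C and 1.3.A are proved in section 3, Theorem 1.4.A in section 4, and Theorem 1.5.A in section 5.

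## 2. From sections to functions

### *2.1 The setting*

Let $X\to M$ be a Galois covering, with group $\Gamma$, of a closed connected Riemannian manifold. Let $E\to X$ be a Hermitian bundle of rank $r$ with a unitary connection. Suppose that the action of $\Gamma$ lifts to a unitary, connection preserving action of a central extension $G$ of $\Gamma$ by $U(1)$, where $U(1)$ acts by scalars. For $x\in M$, let $\mathcal E_x$ be the space of square summable sections of $E$ over the preimage of $x$. These spaces form a Hilbert bundle with connection over $M$, and $L^2(X,E)=L^2(M,\mathcal E)$.

We use the von Neumann trace $\mathrm{Tr}$ on $G$-equivariant operators (see [A], [G1]). It is positive and faithful, and $\mathrm{Tr}\,T^*T=\mathrm{Tr}\,TT^*$. The dimension of an invariant subspace is the trace of its projection. In particular $\dim\mathcal E_x=r$. Put
$$\|T\|^2=\mathrm{Tr}\,T^*T,\qquad |T|=(T^*T)^{1/2}.$$
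When $X=M$, these are the usual notions of linear algebra.

Let $\mathcal H\subset L^2(X,E)$ be a closed invariant subspace of smooth sections, of finite dimension $N>0$. Assume that the restriction operators $\Psi(x):\mathcal H\to\mathcal E_x$ are bounded and depend smoothly on $x$ in the operator norm. This is automatic if $X=M$. It also holds for the $L^2$-kernel of an invariant elliptic operator, as one sees by summing the local elliptic estimates over $\Gamma$.

**Proposition 2.1.A.** *Let $V\in C^\infty(M)$ and $\eta>0$. Suppose that*
$$\int_X|\nabla\psi|^2+(V+\eta)|\psi|^2\le0\qquad\text{for all }\psi\in\mathcal H.\tag{2}$$
*Then for $0<c<1/2$ the operator $c\Delta+V$ on $M$ has at least $(1-2c)^2N/r$ negative eigenvalues.*

**Proof of 1.6.A:** Apply 2.1.A with $X=M$, taking for $\mathcal H$ the sum of the negative eigenspaces of $\nabla^*\nabla+V$. $\Box$

We need a small refinement of an inequality of Araki and Yamagami [A-Y].

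**Lemma 2.1.B.** *Equivariant operators $S,T:\mathcal H\to\mathcal E_x$ satisfy*
$$\big\||S|-|T|\big\|^2\le2\|S-T\|^2-(\|S\|-\|T\|)^2.$$

**Proof:** If $A,B$ are self-adjoint, with positive and negative parts $A_\pm,B_\pm$, then
$$\mathrm{Tr}\,|A||B|-\mathrm{Tr}\,AB=2\,\mathrm{Tr}\,A_+B_-+2\,\mathrm{Tr}\,A_-B_+\ge0.$$
Hence $\||A|-|B|\|\le\|A-B\|$. Apply this on $\mathcal H\oplus\mathcal E_x$ to
$$A=\begin{pmatrix}0&S^*\\S&0\end{pmatrix},\qquad B=\begin{pmatrix}0&T^*\\T&0\end{pmatrix}.$$
We get $\||S|-|T|\|^2\le2\|S-T\|^2$, which is the claim when $\|S\|=\|T\|=1$. The general case follows from the identity $\|a\xi-b\zeta\|^2=(a-b)^2+ab\|\xi-\zeta\|^2$, valid for unit vectors $\xi,\zeta$ and $a,b\ge0$. $\Box$

### *2.2 Proof of 2.1.A*

All integrals below are over $M$. Inequality (2) is an inequality between operators on $\mathcal H$. Taking the trace and writing $w(x)=\|\Psi(x)\|$, we get
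$$\int\|\nabla\Psi\|^2+(V+\eta)w^2\le0.\tag{3}$$
The same holds with $\Psi T$ in place of $\Psi$, for any fixed bounded equivariant operator $T$ on $\mathcal H$.

1) We first trade the potential for a positive measure. The idea comes from Grigor'yan, Nadirashvili and Sire [G-N-S].

Since $|\nabla w|\le\|\nabla\Psi\|$, inequality (3) gives $\lambda_0(c\Delta+V)<0$. Take an integer $p$ with $2/(p+2)\le\eta$, and set $b=(1+\max|V|)^{1/p}$. Consider the equation
$$c\Delta u+Vu+u^{p+1}=0.$$
A small positive multiple of the ground state of $c\Delta+V$ is a subsolution, and the constant $b$ is a supersolution. So there is a smooth solution with $0<u\le b$. Put $d\nu=u^{p+2}d\mathrm{Vol}$. Integration by parts shows that every Lipschitz function $\phi$ satisfies
$$\int c|\nabla(u\phi)|^2+V(u\phi)^2=c\int u^2|\nabla\phi|^2-\int\phi^2d\nu.\tag{4}$$

We draw two conclusions from (4). First, diagonalize the form $\int|\nabla\phi|^2$ in $L^2(\nu)$. Let $\phi_1,\dots,\phi_k$ be a real orthonormal basis of eigenfunctions for the eigenvalues smaller than $1/(cb^2)$. The right-hand side of (4) is negative definite on their span. Therefore
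$$\mathrm{neg}(c\Delta+V)\ge k.$$

Second, the choice $\phi=w/u$ gives $\int c|\nabla w|^2+(V+u^p)w^2\ge0$. Combine this with (3) and with the elementary bound $u^p-u^{p+2}\le2/(p+2)\le\eta$. The result is
$$\int\|\nabla\Psi\|^2-c|\nabla w|^2\le\int w^2d\nu.\tag{5}$$
This too holds for every $\Psi T$.

2) The density of $\nu$ is bounded above and below by positive constants. Hence $R=\int\Psi^*\Psi\,d\nu$ is a positive invertible equivariant operator. Replace $\Psi$ by $\Psi R^{-1/2}$, and set $f(x)=|\Psi(x)|$. Then
$$\int f(x)^2d\nu=\mathrm{Id}_{\mathcal H},\qquad\int\|f\|^2d\nu=\int w^2d\nu=N.$$

We regard $f$ as a map from $M$ to one fixed real Hilbert space, namely the $\|\cdot\|$-completion of the self-adjoint equivariant operators on $\mathcal H$. Composing $\Psi(x)$ with parallel transport in $\mathcal E$ does not change $f(x)$. Thus 2.1.B shows that $f$ is Lipschitz, and that $\|\nabla f\|^2\le2\|\nabla\Psi\|^2-|\nabla w|^2$ almost everywhere. As $2c<1$, inequality (5) yields
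$$\int\|\nabla f\|^2\le2N.\tag{6}$$

3) Next we bound the part of $f$ carried by $\phi_1,\dots,\phi_k$. Similar correlation estimates are used for graphs in [B-R-S].

Put $K(x,y)=\mathrm{Tr}\,f(x)f(y)$, and let $e(x)$ be the support projection of $f(x)$. The polar decomposition of $\Psi(x)$ shows that $\mathrm{Tr}\,e(x)\le\dim\mathcal E_x=r$. By the Cauchy–Schwarz inequality,
$$K(x,y)^2\le\|e(x)\|^2\,\|f(x)f(y)\|^2\le r\,\mathrm{Tr}\,f(x)^2f(y)^2.$$
Hence $\iint K^2\,d\nu\,d\nu\le rN$. The kernel $\Pi(x,y)=\sum_j\phi_j(x)\phi_j(y)$ has norm $\sqrt k$ in $L^2(\nu\times\nu)$. It follows that
$$\sum_{j=1}^k\Big\|\int\phi_jf\,d\nu\Big\|^2=\iint\Pi K\,d\nu\,d\nu\le\sqrt{krN}.$$

4) Expand the components of $f$ in the eigenfunctions of step 1. By (6) and step 3,
$$2N\ge\frac1{cb^2}\big(N-\sqrt{krN}\big).$$
Consequently $\sqrt{r\,\mathrm{neg}(c\Delta+V)/N}\ge1-2cb^2$. Let $p\to\infty$. Then $b\to1$, and the proposition follows. $\Box$

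## 3. Harmonic spinors of compatible metrics

### *3.1 The Dirac operators*

Let $t$ be an odd multiple of $1/h$. Then $t[\Omega]-c_1/2$ is integral on $\pi_2(M)$, so it lifts to an integral class on the universal cover $X$.

Fix a unitary connection on the anticanonical bundle of $(M,J)$, with Chern form $\rho$. There is a Hermitian line bundle $L\to X$ with a connection whose Chern form is the lift of $t\Omega-\rho/2$. Since $X$ is simply connected, this bundle with connection is unique up to isomorphism. Hence the deck transformations lift to an action of a central extension $G$, as in 2.1.

Let $D$ be the spin$^c$ Dirac operator on $\Lambda^{0,*}\otimes L$ determined by the Levi-Civita connection and the two connections above. The half-spinor bundles have rank $2^{n-1}$, and the determinant line bundle has Chern form $2t\Omega$. The Lichnerowicz formula [L-M, Appendix D] becomes
$$D^2=\nabla^*\nabla+\tfrac14\mathrm{Scal}+2\pi t(2\mathbf q-n),\tag{7}$$
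where $\mathbf q$ multiplies $(0,q)$-forms by $q$.

Let $\mathcal H^\pm$ be the $L^2$-kernels of $D$ on the half-spinor bundles. Atiyah's $L^2$-index theorem, in the version for central extensions [G1, §2.3], gives
$$\dim\mathcal H^+-\dim\mathcal H^-=I(t):=\int_M\hat A(M)\,e^{t\Omega}.$$
So one of the two kernels has dimension at least $|I(t)|$. By (7), it satisfies (2) with $V=\frac14\mathrm{Scal}-2\pi n|t|-\eta$, for every $\eta>0$.

Apply 2.1.A with $c=1/(4\beta)$, and let $\eta\to0$. With $\theta=(1-\frac1{2\beta})^2$, we arrive at the following statement.

**Proposition 3.1.A.** *The operator $\Delta+\beta\,\mathrm{Scal}$ has at least $2^{1-n}\theta|I(t)|$ eigenvalues which do not exceed $8\pi n\beta|t|$.*

### *3.2 Proof of 1.2.A*

Put $v=\int_M\Omega^n$ and
$$s_0=4\Big(\frac{k+1}{2\theta v}\Big)^{1/n}.$$
Choose $s\in\frac2h\mathbf Z$ with $s_0\le s\le s_0+2/h$. The numbers $t_j=1/h+js$, for $0\le j\le n$, are odd multiples of $1/h$.

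The function $I$ is a polynomial of degree $n$ with leading coefficient $v/n!$. Hence
$$\sum_{j=0}^n(-1)^{n-j}\binom njI(t_j)=vs^n.$$
Thus $|I(t_j)|\ge2^{-n}vs^n$ for some $j$, and for this $j$ we have $2^{1-n}\theta|I(t_j)|\ge k+1$. Proposition 3.1.A now gives
$$\lambda_k(\Delta+\beta\,\mathrm{Scal})\le8\pi n\beta\,t_n\le8\pi n^2\beta\Big(\frac3h+s_0\Big).\qquad\Box$$

Corollary 1.2.B follows by the min-max principle.

### *3.3 Proof of 1.2.C*

Fix a class $a\in c_1+2H^2(M,\mathbf Z)$ with $a^2>0$. For odd $j$, take a spin$^c$ structure on $M$ with determinant class $ja$. Give its determinant bundle a connection with harmonic curvature.

The form $\Omega$ is closed and self-dual. Since $b^+=1$, it spans the space of harmonic self-dual forms. So the self-dual part of the Chern form is $2t\Omega$, where $t=j\,a\cdot[\Omega]/(2[\Omega]^2)$. Anti-self-dual forms act trivially on positive spinors. Therefore $D^2\ge\nabla^*\nabla+\frac14\mathrm{Scal}-4\pi|t|$ on positive spinors.

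The positive kernel has dimension at least $(j^2a^2-\sigma(M))/8$, where $\sigma$ is the signature. As in 3.1, the operator $\Delta+\beta\,\mathrm{Scal}$ has at least $\theta(j^2a^2-\sigma(M))/16$ eigenvalues not exceeding $16\pi\beta|t|$. It remains to take $j$ of order $\sqrt{k+1}$. $\Box$

### *3.4 Proof of 1.3.A*

Set $\delta=4\pi n(n+1)-\min\mathrm{Scal}$. By (1), $\delta\ge0$.

1) For a complex matrix $\Psi$ with $n+1$ columns, put $F(\Psi)=\Psi^*\Psi/\|\Psi\|$ and $F(0)=0$. We claim that $F$ is $\sqrt2$-Lipschitz.

By homogeneity it suffices to bound the derivative at points with $\|\Psi\|=1$. Let $B$ be Hermitian, with extreme eigenvalues $b_\pm$. Write $A=\Psi^*\Psi$ and $\mu=\mathrm{Tr}\,AB$. The gradient of $\mathrm{Tr}\,BF(\Psi)$ is $2\Psi B-\mu\Psi$. Since $(B-b_-)(b_+-B)\ge0$, its squared norm satisfies
$$4\,\mathrm{Tr}\,AB^2-3\mu^2\le4(b_++b_-)\mu-4b_+b_--3\mu^2\le\tfrac43(b_+^2+b_-^2-b_+b_-)\le2\|B\|^2.$$
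This proves the claim.

2) Take $t=(n+3)/2$ in the construction of 3.1. Then $L$ has degree 1 and $I(t)=n+1$. Choose $n+1$ independent positive harmonic spinors, and use them as the columns of $\Psi(x)$.

We balance $\Psi$ in the manner of [He] and [B-L-Y]. The function $T\mapsto\int\|\Psi T\|$ is a norm on matrices, so it attains a minimum on $SL(n+1,\mathbf C)$. Replace $\Psi$ by a minimizer $\Psi T$. The vanishing of the first variation says that the traceless part $f$ of $F(\Psi)$ has zero mean. Rescale so that $\int\|\Psi\|^2=1$.

3) Write $\Psi=\Psi_0+\Psi'$, where $\Psi_0$ has degree $q=0$ and $\Psi'$ has degrees $q\ge2$. Put $y=\int\|\Psi'\|^2$. As $\Psi_0$ has rank at most one, the top eigenvalue of $\Psi^*\Psi$ is at least $\|\Psi\|^2-\|\Psi'\|^2$. Hence
$$\int\|f\|^2\ge\frac n{n+1}-2y.$$
On the other hand, step 1 and (7) give
$$\lambda_1\int\|f\|^2\le2\int\|\nabla\Psi\|^2\le4\pi n+\frac\delta2-8\pi(n+3)y.$$
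Together these imply
$$\big(\lambda_1-4\pi(n+1)\big)\int\|f\|^2+16\pi y\le\frac\delta2.$$

We may assume that $\lambda_1>4\pi(n+1)$. If $\delta\le4\pi$, then $y\le1/8$ and $\int\|f\|^2\ge1/4$, so $\lambda_1\le4\pi(n+1)+2\delta$. If $\delta>4\pi$, then 1.2.B gives $\lambda_1\le C(n)\delta$. This proves the inequality.

4) Increase $C_n$ by 1. Equality then forces $\delta=0$. By (1), the metric is Kähler with constant scalar curvature. Since $c_1=(n+1)[\Omega]$, it is Kähler–Einstein, and the complex manifold is the standard $\mathbf{CP}^n$ by [K-O]. By uniqueness of Kähler–Einstein metrics [B-M], $g$ is isometric to the Fubini–Study metric. $\Box$

## 4. Degeneration to a cone

In this section we prove 1.4.A by induction on $n$.

### *4.1 The divisor*

By Donaldson's theorem [D], for large $m$ there is a connected symplectic submanifold $Q\subset M$ which is Poincaré dual to $m[\Omega]$. We may choose $m$ and a compatible metric $g_Q$ so that
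$$\pi m>2/\varepsilon,\qquad\lambda_1(Q,g_Q)>2/\varepsilon,\qquad\int_Q|\mathcal N|^2<\varepsilon/2.$$

For $n\ge3$ this is the induction hypothesis. For $n=2$, the area of $Q$ grows like $m$, while by adjunction its genus grows like $m^2$. In every large genus there is a hyperbolic surface whose $\lambda_1$ exceeds a fixed positive constant [Mi]. Rescale it to the area of $Q$ and match the area forms by Moser's theorem. This gives $\lambda_1(Q,g_Q)\ge\mathrm{const}\cdot m$ and $\mathcal N=0$.

We recall the standard description of $M\setminus Q$ (see [Gi], [D-L]). There is a circle bundle $Y\to Q$ with a connection form $\alpha$ of period 1 and $d\alpha=m\Omega_Q$. A tubular neighbourhood of $Q$ is obtained from $Y\times(s_1,1]$ by collapsing the circles at $s=1$. On $M\setminus Q$ the form $\Omega$ has a primitive which equals $s\alpha/m$ near $Q$.

Let $Z$ be the Liouville field of this primitive. Its backward flow extends the collar to an embedding of $Y\times(0,1)$, on which
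$$Z=s\,\partial_s,\qquad\Omega=\tfrac1m\,ds\wedge\alpha+s\,\Omega_Q.$$
Let $U=\{0<s\le1\}$, an open set containing $Q$, and let $W_a=M\setminus\{s>a\}$.

### *4.2 The cone metric*

Choose a smooth function $\varphi$ on $[0,1]$ with $4\pi s(1-s)\le\varphi\le4\pi$, equal to $4\pi s$ for $s\le1/4$ and to $4\pi(1-s)$ for $s\ge3/4$. Then
$$g_0=\tfrac1m\big(\varphi^{-1}ds^2+\varphi\,\alpha^2\big)+s\,g_Q$$
is a smooth compatible metric on $U$. Its volume form is $m^{-1}s^{n-1}ds\wedge\alpha\wedge d\mathrm{Vol}_Q$.

The $(1,0)$-forms are spanned by those of $Q$ together with $\varphi^{-1}ds+i\alpha$. The differential of the latter has type $(1,1)$. Hence $|\mathcal N|^2=s^{-1}|\mathcal N_Q|^2$, and $\int_U|\mathcal N|^2<\varepsilon/2$.

**Lemma 4.2.A.** *Every $u\in H^1(U,g_0)$ with zero mean satisfies $\int|\nabla u|^2\ge\frac2\varepsilon\int u^2$.*

**Proof:** Write $u=u_0+u_1+u_2$, where $u_0$ depends only on $s$, $u_1$ is circle invariant with zero mean on each level of $s$, and $u_2$ has zero mean on each circle. The splitting is orthogonal for both the norm and the energy.

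The circles have squared length $\varphi/m\le4\pi/m$, so the Rayleigh quotient of $u_2$ is at least $\pi m$. That of $u_1$ is at least $\lambda_1(Q,g_Q)$, since $s\le1$. That of $u_0$ is at least $4\pi m(n+1)$. Indeed, the form $\int_0^1 s(1-s)(u_0')^2s^{n-1}ds$ on $L^2(s^{n-1}ds)$ has Jacobi polynomials as eigenfunctions, with eigenvalues $j(j+n)$. $\Box$

### *4.3 Proof of 1.4.A*

1) On $\{0<s\le1/4\}$ the almost complex structure of $g_0$ is $Z$-invariant. Fix a compatible structure on $W_{1/4}$ which agrees with it near the boundary. Transport this structure to $W_a$ by the flow of $Z$, and keep $g_0$ on $\{s\ge a\}$. This defines a compatible metric $g_a$ on $M$.

The piece $(W_a,g_a)$ is a fixed Riemannian manifold with its metric multiplied by $4a$. Therefore $\int_{W_a}|\mathcal N|^2=O(a^{n-1})$, and $\int_M|\mathcal N|^2<\varepsilon$ for small $a$.

2) Let $a\le b\le1/8$. Then $|Z|^2\le Cb$ on $W_{2b}$, with $C$ independent of $a$ and $b$. Take a cut-off $\chi$ equal to 1 on $W_b$ and supported in $W_{2b}$, with $|Z\chi|\le C$. Since $\mathrm{div}\,Z=n$, we have $n\int\chi^2u^2=-\int Z(\chi^2u^2)$. It follows that
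$$\int_{W_b}u^2\le C'\sqrt b\,\|u\|_{L^2}\|\nabla u\|_{L^2}+C'\int_{\{b<s<2b\}}u^2.\tag{8}$$

3) Suppose that $\lambda_1(M,g_a)\le1/\varepsilon$ along a sequence $a\to0$. A subsequence of normalized first eigenfunctions converges in $L^2_{\rm loc}(U)$ to a function $u\in L^2(U)$ of energy at most $1/\varepsilon$. Let first $a\to0$ and then $b\to0$ in (8). This shows that no mass is lost in the limit. Thus $\int u^2=1$ and $\int u=0$, which contradicts 4.2.A. $\Box$

## 5. Oscillating structures on the fibers

Here we prove 1.5.A. We let the almost complex structure on the fibers oscillate rapidly along the base. As with layered media in homogenization theory, a function of bounded energy then feels an average of the dual metrics, and this average can be made arbitrarily large.

### *5.1 The energy*

Fix $\omega$. The $\omega$-orthogonal complements to the fibers form a connection. Its parallel transport preserves the Liouville measure $dz$ on the fibers, which we normalize to have mass 1. Write $\bar u$ for the fiberwise mean of a function $u$, and $d_Hu$, $d_Vu$ for the horizontal and vertical parts of $du$.

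There is a unique area form $\tau$ on $\Sigma$ such that $\omega=\Phi\,p^*\tau$ on horizontal planes, with $\Phi>0$ and $\bar\Phi=1$. Its total area is $1/s(\omega)$.

An almost complex structure compatible with the fibration preserves the vertical bundle and its complement. So these structures are exactly the sums $J\oplus i$, where $J$ is a compatible structure on the vertical bundle. Put $g_\Sigma=\tau(\cdot,i\cdot)$. After division by $\mathrm{Vol}(M,\Omega)$, the energy and the norm are
$$E(u)=\int_P\big(|d_Hu|^2_{g_\Sigma}+\Phi|d_Vu|_J^2\big)\,dz\,\tau,\qquad\|u\|^2=\int_P\Phi u^2\,dz\,\tau.$$

Lifting functions from the base, as in [L-Y] and [P], we get
$$\lambda_k(P,g)\le\lambda:=\lambda_k(\Sigma,g_\Sigma)\le\Lambda_k(\Sigma)s(\omega).$$
By Moser's theorem, $i$ can be chosen so that $\lambda$ is arbitrarily close to $\Lambda_k(\Sigma)s(\omega)$. It remains to show that, for fixed $i$, a suitable $J$ makes $\lambda_k(P,g)$ arbitrarily close to $\lambda$.

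Fix a reference structure $J_0$ on the vertical bundle.

**Lemma 5.1.A.** *There is an integer $q$ with the following property. For every $K>0$ there are compatible structures $J_1,\dots,J_q$ on the vertical bundle such that $\sum_a|\xi|^2_{J_a}\ge K|\xi|^2_{J_0}$ for all vertical covectors $\xi$.*

**Proof:** Cover $P$ by finitely many open sets over which the vertical bundle has a $J_0$-unitary frame. Choose cut-offs $\chi$ supported in them so that the sets $\{\chi=1\}$ cover $P$. On each open set, conjugate $J_0$ by the two symplectic matrices $\mathrm{diag}(e^{\pm T\chi}I,e^{\mp T\chi}I)$. Where $\chi=1$, the two resulting dual metrics add up to at least $e^{2T}|\xi|^2_{J_0}$. Take $T$ large. $\Box$

### *5.2 Proof of 1.5.A*

1) Fix $K$, and take $J_1,\dots,J_q$ from 5.1.A. The space of compatible structures is contractible. So there is a smooth loop $J(t)$, $t\in\mathbf R/\mathbf Z$, which equals $J_a$ on an interval $I_a$, where the $I_a$ are disjoint and have length $1/(2q)$.

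Let $\phi$ be a Morse function on $\Sigma$. Define $g_l$ by using the structure $J(l\phi(x))$ on the fiber over $x$. The metrics $g_l$ are uniformly equivalent and have the same volume form.

Let $\chi_{a,l}$ be the indicator function of the set $\{l\,\phi\circ p\in I_a\}$. Since $d\phi\ne0$ almost everywhere, $\chi_{a,l}\to1/(2q)$ weakly-$*$ in $L^\infty$ as $l\to\infty$.

2) Suppose that $u_l\to u$ weakly in $H^1$, and hence strongly in $L^2$. The function $\chi_{a,l}$ is constant on fibers, so
$$\chi_{a,l}\,d_Vu_l=d_V(\chi_{a,l}u_l)\longrightarrow\frac1{2q}\,d_Vu$$
as distributions. This sequence is bounded in $L^2$, so it converges weakly in $L^2$ as well. Lower semicontinuity and 5.1.A give
$$\liminf_{l\to\infty}E_l(u_l)\ge\int_P\Big(|d_Hu|^2+\frac K{4q^2}\Phi|d_Vu|^2_{J_0}\Big)dz\,\tau.\tag{9}$$

3) Pass to a subsequence along which $\lambda_k(P,g_l)\to\mu\le\lambda$ and the first $k+1$ orthonormal eigenfunctions converge weakly in $H^1$. Their limits are orthonormal. On the span of these limits, the right-hand side of (9) is at most $\mu\|u\|^2$.

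Choose $u$ in this span so that $\|u\|=1$ and $\bar u$ is orthogonal to the first $k$ eigenfunctions of $g_\Sigma$, the constant included. Since parallel transport preserves $dz$, the form $d\bar u$ is the fiberwise mean of $d_Hu$. Hence
$$\mu\ge\int_\Sigma|d\bar u|^2\tau\ge\lambda\|\bar u\|^2.$$

The Poincaré inequality on the fibers, together with (9), gives $\|u-\bar u\|^2\le C/K$, where $C$ does not depend on $K$. So for large $K$,
$$\mu\ge\lambda\big(1-\sqrt{C/K}\big)^2.$$
Letting $K\to\infty$ proves the theorem. $\Box$
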